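\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\cl}{cl}
\let\sm=\smallsetminus

\begin{document}

\title[Obstructions to small colouring number]
{A short proof of the obstruction theorem for the colouring number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowler, Carmesin, Komj\'ath, and Reiher described the graphs whose colouring number
exceeds a given infinite cardinal by means of two families of unavoidable subgraphs.
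We give a short, self-contained proof of their theorem. In place of the usual singular
compactness construction it uses the closure under one explicitly defined set mapping.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a theorem of Bowler, Carmesin, Komj\'ath, and Reiher~\cite{BCKR}
about the following graph invariant, which goes back to Erd\H{o}s and Hajnal~\cite{EH}.

\begin{dfn}
Given a cardinal $\mu$, a well-ordering of the vertices of a graph $G$ is
\emph{$\mu$-good} if every vertex is preceded by fewer than $\mu$ of its neighbours.
The least $\mu$ admitting such a well-ordering is the \emph{colouring number} $\col(G)$.
\end{dfn}

Passing to a subgraph cannot increase the colouring number, so one may ask which
subgraphs are responsible for its being large. The answer found in~\cite{BCKR} involves
two families of graphs, the \emph{$\mu$-obstructions} of Definition~\ref{dfn:obstr}.

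\begin{thm}[\cite{BCKR}]\label{thm:main}
For every infinite cardinal $\mu$, a graph $G$ satisfies $\col(G)>\mu$ if and only if
some subgraph of $G$ is a $\mu$-obstruction.
\end{thm}

To prove this one examines a subgraph of least order $\kappa$ whose colouring number
exceeds~$\mu$. The main difficulty is to show that $\kappa$ cannot be singular.
This fact is due to Shelah, and it is usually quoted as a consequence of his singular
compactness theorem~\cite{Sh}; see for instance~\cite{LR,Usuba}. The direct proof
in~\cite{BCKR} follows Shelah's method. It first enlarges sets of vertices to so-called
robust sets by an iteration of length $\omega$ or $\omega_1$, depending on $\cf(\mu)$.
It then builds a two-dimensional array of robust sets by nested recursion, interlacing
their enumerations so that a continuous chain emerges in the limit.

Our contribution is an argument, given in Section~\ref{sec:sing}, that needs none of
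these steps. By taking two unions we write down a set mapping \emph{all} of whose
closed sets are robust. The closures of the initial segments of $\kappa$ then form
the desired chain, and its continuity is automatic. The argument is the same for all
cofinalities of $\kappa$ and $\mu$, and it does not mention obstructions.

The other ingredients are known, though we prove them all. The description of the
colouring number by set mappings and by continuous chains is due to Erd\H{o}s and
Hajnal~\cite{EH} (see~\cite[Fact~2.3]{Usuba}), and Lemma~\ref{lem:count} is folklore.
The use of stationary sets for regular $\kappa$ comes from work of Shelah and of
Komj\'ath~\cite{Kom} (see~\cite[Section~2.2]{LR}). Our treatment of that case is a
condensed version of the one in~\cite{BCKR}, with a greedy enumeration replacing the
rearrangement of the vertices performed there. Finally, the first of our two unions,
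which merges $\cf(\kappa)$ local witnesses into a weaker global one, is a familiar
device; we recall it from the treatment of point-countable covers in~\cite{FJSSU}.
The step we have not seen elsewhere is to let this weak witness select a second family
of small subgraphs, from which the exact bound can be read off.

The proof in~\cite{BCKR} also delivers the statement below, which~\cite{Usuba}
attributes to~\cite{EH}. We recover it in Section~\ref{sec:length}.

\begin{thm}\label{thm:length}
If $\mu=\col(G)$ is infinite, then some $\mu$-good well-ordering of $G$ has order
type $|V(G)|$.
\end{thm}

We work in ZFC. Besides elementary cardinal arithmetic we use three textbook facts
about a regular uncountable cardinal $\kappa$ (see~\cite{Kunen}). The intersection of
two clubs is a club. If $f$ assigns to each $\xi<\kappa$ a subset of $\kappa$ of size
less than $\kappa$, then the $\alpha<\kappa$ with $f(\xi)\subseteq\alpha$ for all
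$\xi<\alpha$ form a club. Every regressive function on a stationary set is constant on
a stationary subset (Fodor's Lemma).

\section{Obstructions}\label{sec:obstr}

From now on $\mu$ is an infinite cardinal, $G$ is a graph with vertex set $V$, and
$N(v)$ denotes the neighbourhood of a vertex $v$. The next two definitions are those
of~\cite{BCKR}.

\begin{dfn}\label{dfn:obstr}
(1) A bipartite graph with sides $A$ and $B$ is a \emph{$\mu$-obstruction of type~I}
if, writing $\lambda=|A|$, we have $\lambda\ge\mu$ and $|B|=\lambda^+$, all degrees
on the side $B$ are at least $\mu$, and all degrees on the side $A$ equal $\lambda^+$.

\smallskip

(2) For a graph $H$ whose vertex set is a regular cardinal $\kappa>\mu$, let $T_H$
consist of all $\alpha<\kappa$ such that $N(\alpha)\cap\alpha$ has order type $\mu$
and supremum $\alpha$. (Such an $\alpha$ automatically satisfies
$\cf(\alpha)=\cf(\mu)$.) A \emph{$\mu$-obstruction of type~II} is an isomorphic copy
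of such a graph $H$ for which $T_H$ is stationary in $\kappa$.
\end{dfn}

\begin{dfn}
We call $X\subseteq V$ \emph{robust} if $|N(v)\cap X|<\mu$ for all $v\in V\sm X$.
\end{dfn}

Our robust sets will come from \emph{set mappings}, that is, from functions
$f\colon V\to\mathcal P(V)$. A set $X\subseteq V$ is \emph{$f$-closed} if
$f(x)\subseteq X$ for all $x\in X$. The smallest $f$-closed superset $\cl_f(X)$ of
$X$ consists of the vertices that can be reached from $X$ by finitely many steps, each
leading from some $x$ to an element of $f(x)$. So if $\theta$ is infinite and all values
of $f$ have size at most $\theta$, then
\begin{equation}\label{eq:cl}
	\cl_f(X)=\bigcup_{x\in X}\cl_f(\{x\})
	\qquad\text{and}\qquad
	|\cl_f(X)|\le |X|+\theta\,.
\end{equation}

Say that $f$ \emph{covers} a set $Y\subseteq V$ if for every edge $uv$ of $G[Y]$ we
have $u\in f(v)$ or $v\in f(u)$.

\begin{lem}\label{lem:closed}
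If $f$ covers $Y$, the set $X$ is $f$-closed, and $v\in Y\sm X$, then
\[
	N(v)\cap X\cap Y\subseteq f(v)\,.
\]
\end{lem}

\begin{proof}
Let $u\in N(v)\cap X\cap Y$. As $f(u)\subseteq X$, we have $v\notin f(u)$, and hence
$u\in f(v)$.
\end{proof}

For each $Y\subseteq V$ with $\col(G[Y])\le\mu$ we fix a $\mu$-good well-ordering of
$G[Y]$. For $v\in Y$ let $f_Y(v)$ be the set of neighbours of $v$ that precede it in
this ordering, and for $v\notin Y$ put $f_Y(v)=\varnothing$. Then $f_Y$ covers $Y$ and
all its values have size less than $\mu$. In particular, Lemma~\ref{lem:closed} shows:
\begin{equation}\label{eq:robust}
	\text{if $\col(G)\le\mu$, then every $f_V$-closed set is robust.}
\end{equation}

\begin{lem}\label{lem:count}
Let $A,B\subseteq V$ satisfy $\mu\le|A|<|B|$. If each vertex of $B$ has at least $\mu$
neighbours in $A$, then $\col(G[A\cup B])>\mu$.
\end{lem}

\begin{proof}
We may assume $V=A\cup B$. If $\col(G)\le\mu$, then $\cl_{f_V}(A)$ is robust
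by~\eqref{eq:robust} and therefore includes $B$. But by~\eqref{eq:cl} its size is
only $|A|$.
\end{proof}

This gives one implication of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:easy}
Every $\mu$-obstruction, and hence every graph containing one, has colouring number
greater than $\mu$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:count} deals with type~I. Now let $V=\kappa>\mu$ be regular and suppose
$\col(G)\le\mu$. The $f_V$-closed ordinals form a club in $\kappa$ and they are robust.
No $\alpha\in T_G$ is robust, since the vertex $\alpha$ has $\mu$ neighbours in the set
$\alpha$. So $T_G$ is not stationary.
\end{proof}

\section{Regular \texorpdfstring{$\kappa$}{kappa}}\label{sec:reg}

Call a graph \emph{$\mu$-minimal} if its colouring number exceeds $\mu$, while all its
subgraphs of smaller order have colouring number at most $\mu$. Every graph with
colouring number greater than $\mu$ has a $\mu$-minimal subgraph. The remaining
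implication of Theorem~\ref{thm:main} is therefore contained in the following statement.

\begin{thm}\label{thm:min}
If $G$ is $\mu$-minimal, then $\kappa=|V|$ is regular and $G$ contains a
$\mu$-obstruction.
\end{thm}

Note that $\kappa>\mu$ here, because every well-ordering of type at most $\mu$ is
$\mu$-good. In this section we find the obstruction when $\kappa$ is regular, and in
the next we rule out singular $\kappa$. Both parts rely on the same observation.
By a \emph{robust filtration} of a graph of infinite order $\kappa$ we mean a weakly
increasing sequence $\langle X_\alpha\,|\,\alpha<\kappa\rangle$ of robust sets of size
less than $\kappa$ that starts with $\varnothing$, has union $V$, and satisfies
$X_\delta=\bigcup_{\alpha<\delta}X_\alpha$ at all limits $\delta<\kappa$.

\begin{lem}\label{lem:glue}
A $\mu$-minimal graph has no robust filtration.
\end{lem}

\begin{proof}
Otherwise the layers $X_{\alpha+1}\sm X_\alpha$ partition $V$, and by minimality each
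of them has a $\mu$-good well-ordering. Arrange these orderings one after another.
A vertex in $X_{\alpha+1}\sm X_\alpha$ has fewer than $\mu$ neighbours in $X_\alpha$
and fewer than $\mu$ earlier neighbours in its own layer. Thus $\col(G)\le\mu$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min} for regular $\kappa$]
Fix a well-ordering $\prec$ of $V$ of type $\kappa$. For each $\alpha<\kappa$ in turn,
choose a vertex $v_\alpha$ outside $X_\alpha=\{v_\xi\colon\xi<\alpha\}$ as follows.
\begin{itemize}
	\item If $X_\alpha$ is not robust, take a vertex with at least $\mu$ neighbours
		in $X_\alpha$.
	\item If $X_\alpha$ is robust, take the $\prec$-least vertex available.
\end{itemize}
The set $S$ of stages at which the first rule applies is stationary. Indeed, suppose
that it misses a club $C$, where we may assume $0\in C$. Then the second rule applies
$\kappa$ times, so every vertex gets chosen, as none has $\kappa$ predecessors under
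$\prec$. Hence the sets $X_\alpha$ with $\alpha\in C$ form a robust filtration, contrary
to Lemma~\ref{lem:glue}.

Identify each $v_\alpha$ with $\alpha$ and let $H$ be the subgraph of $G$ induced by
these vertices. If $T_H$ is stationary, then $H$ is a $\mu$-obstruction of type~II.
So we may assume that $S\sm T_H$ is stationary. For $\alpha\in S\sm T_H$ the first $\mu$
elements of $N(\alpha)\cap\alpha$ have supremum less than $\alpha$, for otherwise they
would exhaust $N(\alpha)\cap\alpha$ and put $\alpha$ into $T_H$. Fodor's Lemma now
yields an ordinal $\gamma<\kappa$ and a set $B_0\subseteq\kappa\sm\gamma$ of size
$\kappa$ whose members all have at least $\mu$ neighbours in $\gamma$. Put
\[
	A=\{a<\gamma\colon |N(a)\cap B_0|=\kappa\}
	\qquad\text{and}\qquad
	B=B_0\sm\bigcup_{a\in\gamma\sm A}N(a)\,.
\]
Since $\kappa$ is regular, $|B_0\sm B|<\kappa$. Thus $|B|=\kappa$, each vertex of $A$
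has $\kappa$ neighbours in $B$, and each vertex of $B$ has at least $\mu$ neighbours in
$A$. In particular, $\lambda=|A|$ satisfies $\mu\le\lambda<\kappa$. By
Lemma~\ref{lem:count}, the set $A$ together with any $\lambda^+$ vertices of $B$
induces a graph of order $\lambda^+$ whose colouring number exceeds $\mu$. Minimality
forces $\lambda^+=\kappa$, so the edges between $A$ and $B$ form a $\mu$-obstruction
of type~I.
\end{proof}

\section{Singular \texorpdfstring{$\kappa$}{kappa}}\label{sec:sing}

We shall apply Lemma~\ref{lem:closed} twice. The first application confines
$N(v)\cap X$ to a subgraph of order less than $\kappa$, and the second one, made within
that subgraph, bounds its size.

\begin{proof}[Proof of Theorem~\ref{thm:min}, concluded]
Assume that $V=\kappa$ is singular, so that $\theta=\mu+\cf(\kappa)$ is less than
$\kappa$. By minimality, $f_Y$ is defined whenever $|Y|<\kappa$. Write $V$ as the union
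of an increasing sequence $\langle Y_i\,|\,i<\cf(\kappa)\rangle$ of sets of size less
than $\kappa$, and define
\[
	g(v)=\bigcup_{i<\cf(\kappa)}f_{Y_i}(v)\,,\qquad
	Z_i=Y_i\cup\bigcup_{v\in Y_i}g(v)\,,\qquad
	h(v)=g(v)\cup\bigcup_{i<\cf(\kappa)}f_{Z_i}(v)\,.
\]
The values of $g$ have size at most $\theta$. Hence $|Z_i|\le|Y_i|+\theta<\kappa$, so
$h$ is well defined, and its values have size at most $\theta$ as well. Moreover, $g$
covers $V$, because the two ends of any edge lie in a common $Y_i$.

We claim that every $h$-closed set $X$ is robust. Note that $X$ is closed under $g$ and
under each $f_{Z_i}$. Given $v\in V\sm X$, pick $i$ with $v\in Y_i$.
Lemma~\ref{lem:closed}, applied to $g$ and $V$, gives
\[
	N(v)\cap X\subseteq g(v)\subseteq Z_i\,.
\]
As $v\in Z_i$, the same lemma applied to $f_{Z_i}$ and $Z_i$ now gives
\[
	N(v)\cap X=N(v)\cap X\cap Z_i\subseteq f_{Z_i}(v)\,.
\]
The last set has fewer than $\mu$ elements, which proves the claim.

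By the claim and~\eqref{eq:cl}, the sequence
$\langle\cl_h(\alpha)\,|\,\alpha<\kappa\rangle$ of closures of the initial segments
of $\kappa$ is a robust filtration. This contradicts Lemma~\ref{lem:glue}.
\end{proof}

Together with Proposition~\ref{prop:easy} this establishes Theorem~\ref{thm:main}.

\section{The length of a good well-ordering}\label{sec:length}

Closing the initial segments under $f_V$ rather than $h$ accounts for the remaining
assertion of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:length}]
We may assume that $V$ is a cardinal $\kappa$, necessarily at least $\mu$. If
$\kappa=\mu$, its natural order is $\mu$-good. If $\kappa>\mu$, then by~\eqref{eq:cl}
and~\eqref{eq:robust} the sets $X_\alpha=\cl_{f_V}(\alpha)$ form a robust filtration.
Order each layer $X_{\alpha+1}\sm X_\alpha$ in a $\mu$-good way and arrange the layers
one after another. As in the proof of Lemma~\ref{lem:glue}, the result is $\mu$-good.
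Each of its proper initial segments lies in some $X_\alpha$ and thus has size less
than $\kappa$, so its order type is $\kappa$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCKR}
N.~Bowler, J.~Carmesin, P.~Komj\'ath, and Chr.~Reiher,
\emph{The colouring number of infinite graphs},
Combinatorica \textbf{39} (2019), 1225--1235; arXiv:1512.02911.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal,
\emph{On chromatic number of graphs and set-systems},
Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{FJSSU}
S.~Fuchino, I.~Juh\'asz, L.~Soukup, Z.~Szentmikl\'ossy, and T.~Usuba,
\emph{Fodor-type Reflection Principle and reflection of metrizability and
meta-Lindel\"ofness},
Topology Appl. \textbf{157} (2010), 1415--1429.

\bibitem{Kom}
P.~Komj\'ath,
\emph{The colouring number},
Proc. London Math. Soc. (3) \textbf{54} (1987), 1--14.

\bibitem{Kunen}
K.~Kunen,
\emph{Set theory. An introduction to independence proofs},
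North-Holland, Amsterdam, 1980.

\bibitem{LR}
C.~Lambie-Hanson and A.~Rinot,
\emph{Reflection on the coloring and chromatic numbers},
Combinatorica \textbf{39} (2019), 165--214; arXiv:1708.06929.

\bibitem{Sh}
S.~Shelah,
\emph{A compactness theorem for singular cardinals, free algebras, Whitehead problem
and transversals},
Israel J. Math. \textbf{21} (1975), 319--349.

\bibitem{Usuba}
T.~Usuba,
\emph{The list-chromatic number and the coloring number of uncountable graphs},
arXiv:2008.10260.

\end{thebibliography}

\end{document}
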